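\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{\bf Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Heat kernel for Hardy drift of arbitrary strength]{Heat kernel of fractional Laplacian with Hardy drift of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove sharp two-sided bounds on the heat kernel of $(-\Delta)^{\frac{\alpha}{2}}+\kappa|x|^{-\alpha}x\cdot\nabla$ on $\R^d$ for all $d\geq 1$, $0<\alpha<2$ and $\kappa\in\R$. There is no critical value of $\kappa$ for these bounds, nor for the existence and uniqueness of the Feller semigroup. The results extend to non-radial drifts with the same order of singularity.
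\end{abstract}

\maketitle

\section{Introduction}

We consider the fractional Kolmogorov operator with Hardy drift
\begin{equation}
\label{hardy}
\Lambda=(-\Delta)^{\frac{\alpha}{2}}+b\cdot\nabla,\qquad b(x)=\kappa|x|^{-\alpha}x,
\end{equation}
on $\R^d$, in the whole range of parameters
$$
d\geq 1,\qquad 0<\alpha<2,\qquad \kappa\in\R .
$$
We show that $\Lambda$ determines exactly one Feller semigroup, that all smooth approximations of $b$ lead to this semigroup, and that its kernel satisfies
\begin{equation}
\label{main}
e^{-t\Lambda}(x,y)\approx e^{-t(-\Delta)^{\frac{\alpha}{2}}}(x,\theta_ty)\,\bigl(t^{-\frac1\alpha}|y|\wedge 1\bigr)^{-d+\beta}
\end{equation}
for $t>0$, $x,y\in\R^d$, $y\neq0$. Here $\approx$ means that the ratio of the two sides lies between two positive constants,
$$
\theta_ty=\bigl(|y|^\alpha+\alpha\kappa t\bigr)_+^{\frac1\alpha}\,\frac{y}{|y|}
$$
is the flow of $b$, and $\beta\in\,]0,d+\alpha[$ is the unique root of
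\begin{equation}
\label{Psi}
\Psi(\beta):=2^{\alpha-1}\frac{\Gamma(\frac\beta2)\,\Gamma(\frac{d+\alpha-\beta}{2})}{\Gamma(\frac{d-\beta}{2})\,\Gamma(\frac{\beta-\alpha}{2}+1)}=\kappa .
\end{equation}
The function $\Psi$ is a decreasing bijection of $]0,d+\alpha[$ onto $\R$ (Appendix \ref{app}). If $\alpha\geq1$, then $\theta_ty$ may be replaced by $y$ in \eqref{main}. If $\alpha<1$ and $\kappa\ne0$, it may not.

The bound \eqref{main} was discovered by Kinzebulatov, Sem\"enov and Szczypkowski \cite{KSS}. For $d\geq3$ it has been known when $1<\alpha<2$ and
$$
\kappa<\kappa_\star:=\Psi(\alpha)=2^{\alpha-1}\frac{\Gamma(\frac\alpha2)\Gamma(\frac d2)}{\Gamma(\frac{d-\alpha}{2})}.
$$
The restriction on $\kappa$ comes from an energy inequality in $L^r$, and the restriction $\alpha>1$ from treating $b\cdot\nabla$ as a perturbation in the Duhamel formula. We use neither of these tools.

Our starting point is an a priori estimate, Theorem A, which is proved by the maximum principle. It says that at time $1$ a solution with localized initial data is comparable to a translate of $(1+|x|)^{-d-\alpha}$ times the mass of the solution. Its constants \emph{do not depend on the values of the drift in the unit ball}. This leads to the factorization
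$$
e^{-t\Lambda}(x,y)\approx e^{-t(-\Delta)^{\frac{\alpha}{2}}}(x,\theta_ty)\,\varphi_t(y),\qquad \varphi_t(y):=\int_{\R^d}e^{-t\Lambda}(z,y)\,dz,
$$
for every drift with $|b(x)|+|x||\nabla b(x)|\leq K|x|^{1-\alpha}$, however large $K$ is (Theorem \ref{thm_fact}). If $b$ is homogeneous, the semigroup property forces $\varphi_t$ to be comparable to a power near the origin, and a moment identity determines the exponent (Theorem \ref{thm_hom}). So the weight is obtained at the end of the proof and need not be guessed beforehand.

The construction of the semigroup requires a separate argument. For $\kappa>\kappa_\star$ the process reaches the origin, and one has to show that it can leave the origin in only one way. We derive this from a boundary Harnack estimate at the origin (Theorem \ref{thm_wp}).

\medskip

These results relate to earlier work as follows.

\smallskip

1.~Let $d\geq3$, $1<\alpha<2$. In \cite{KSS} the bound \eqref{main} is proved, by the method of desingularizing weights, for
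$$
0<\kappa<\frac{2^{\alpha+2}}{d-\alpha}\,\frac{\Gamma^2(\frac{d+\alpha}{4})}{\Gamma^2(\frac{d-\alpha}{4})}.
$$
With the sharp $L^p$ Hardy inequality of \cite{BJLP} that method covers all $0<\kappa<\kappa_\star$; see the account in \cite{K}. The case $\kappa<0$ is due to Kinzebulatov and Sem\"enov \cite{KS}. It is remarked in \cite{BDM} that these proofs extend to $d=1,2$ if $1<\alpha<\frac{d+2}{2}$. For $\kappa=\kappa_\star$, Kinzebulatov \cite{K} recently proved well-posedness of the elliptic equation on the torus, leaving open the construction of the semigroup and of its kernel. In \cite{KSS,K} the theory of $\Lambda$ was expected to break down beyond a finite value of $\kappa$. Theorems \ref{thm_wp} and \ref{thm_hom} show that the semigroup and the heat kernel bounds persist.

\smallskip

2.~For $\alpha\leq1$, $d\geq3$ and a truncated Hardy drift with $\kappa<0$, Kinzebulatov, Madou and Sem\"enov \cite{KMS} proved that $e^{-t\Lambda}(x,y)\leq Ct^{-\frac d\alpha}(t^{-\frac1\alpha}|y|\wedge1)^{-d+\beta}$ for $t\leq1$, and posed the problem of two-sided bounds. These are given by \eqref{main} and, for compactly supported truncations, by Corollary \ref{cor_loc}. The same authors noticed that $\Lambda^*|x|^{-d+\beta}=0$ is solvable for every $\kappa>0$, and suggested that this might yield a semigroup in a weighted $L^1$ space. For drifts that are H\"older continuous of order greater than $1-\alpha$, heat kernel bounds involving the flow are known from \cite{KK,MZ}. The drift \eqref{hardy} has exactly the order $1-\alpha$.

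\smallskip

3.~Let $Z$ be the isotropic $\alpha$-stable process generated by $-(-\Delta)^{\frac\alpha2}$. The operator $\Lambda$ corresponds to the equation
\begin{equation}
\label{sde}
X_t=x-\int_0^tb(X_s)\,ds+Z_t .
\end{equation}
Weak solutions for general critical drifts of small norm are constructed in \cite{Z} ($\alpha<1$) and \cite{KY} ($\alpha>1$). Kinzebulatov and Yue \cite{KY} also show that for the drift \eqref{hardy} with $\alpha>1$ and $\kappa>\Psi(\alpha-1)$ there is no weak solution starting at $0$. Corollary \ref{cor_sde} shows that their threshold is exact.

\smallskip

4.~Several ideas in the proofs come from other settings. Theorem A is akin to the nonlocal Harnack estimates of Kassmann--Weidner \cite{KW} and Liao--Weidner \cite{LW}, which concern equations without drift. Extracting decay from $(-\Delta)^{\frac\alpha2}$ at a point of maximum goes back to \cite{CC}, and lower barriers whose amplitude solves an ODE were used by Silvestre \cite{S}. Factorization through the total mass is familiar for Dirichlet heat kernels \cite{BGR}. Lemmas \ref{lem_sup} and \ref{lem_ratio} follow the scheme for boundary limits at accessible points developed in \cite{BKK1,BKK2,JK}; we prove them directly. For positive self-similar processes, extensions past the hitting time of zero were studied by Fitzsimmons \cite{F} and Rivero \cite{R}.

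\subsection{Notations}

We write $\langle u\rangle:=\int_{\R^d}u\,dx$ and $A:=(-\Delta)^{\frac\alpha2}$, so that
$$
Af(x)={\rm p.v.}\int\bigl(f(x)-f(x+z)\bigr)\nu(z)\,dz,\qquad \nu(z)=c_0|z|^{-d-\alpha}.
$$
Define $c_1$ by $\int_{|z|>r}\nu(z)\,dz=c_1r^{-\alpha}$. We use the classical estimate
$$
e^{-tA}(x,y)\approx t\bigl(t^{\frac1\alpha}+|x-y|\bigr)^{-d-\alpha}.
$$

$B(y,r)$ is the open ball, and $B_r:=\{|x|\leq r\}$. We fix $\chi\in C_c^\infty(B(0,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$, and put $\chi_r:=\chi(\cdot/r)$.

$C_\infty$ is the space of continuous functions vanishing at infinity, with the $\sup$-norm. A Feller semigroup is a positivity preserving contraction $C_0$ semigroup in $C_\infty$.

The positive constants $c$, $C$ may change from line to line.

\setcounter{tocdepth}{1}
\tableofcontents

\section{A priori factorization}

Call a vector field $b$ \emph{regular} if it is smooth and all its derivatives of order $\geq1$ are bounded. In this case \eqref{sde} has a unique strong solution $X^x$, and we put $e^{-t\Lambda(b)}f(x):=\E f(X^x_t)$, where $\Lambda(b):=A+b\cdot\nabla$. The noise is additive, so $x\mapsto X_t^x$ is a diffeomorphism whose derivatives have non-random bounds and whose Jacobian is $\exp(-\int_0^t{\rm div}\,b(X^x_s)ds)$.

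For $0\leq f\in C_c^\infty$ the function $u(t)=e^{-t\Lambda(b)}f$ therefore has the following standard properties, which we use only qualitatively. It is a non-negative $C^{1,2}$ solution of $(\partial_t+\Lambda(b))u=0$. It tends to $0$ as $|x|\to\infty$, uniformly in $t\in[0,1]$. Its mass $\langle u(t)\rangle$ is finite and continuous in $t$.

Assume that there are a $C^1$ curve $\gamma:[0,1]\to\R^d$ and a constant $N$ such that
\begin{align}
|b(x)-\dot\gamma_t|&\leq N(1+|x-\gamma_t|)&&\text{for }|x|\geq1,\ 0\leq t\leq1,\tag{$F_1$}\label{F1}\\
|b(x)|&\leq N&&\text{for }1\leq|x|\leq2.\tag{$F_2$}\label{F2}
\end{align}
No bound on $b$ in $B(0,1)$ is assumed.

\begin{theoremA}
Let $b$ be regular and satisfy \eqref{F1}, \eqref{F2}. Let $0\leq f\in C_c^\infty(B(\gamma_0,1))$, and put
$$
u(t):=e^{-t\Lambda(b)}f,\qquad I(t):=\int_0^t\langle u(s)\rangle\,ds .
$$
Then, with constants depending only on $d$, $\alpha$, $N$,
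\begin{align}
u(t,x)&\leq C\,I(t)\,|x-\gamma_t|^{-d-\alpha}&&\text{if }|x-\gamma_t|\geq7,\ 0\leq t\leq1,\label{A1}\\
u(1,x)&\approx I(1)\,(1+|x-\gamma_1|)^{-d-\alpha}&&\text{for all }x\in\R^d.\label{A2}
\end{align}
\end{theoremA}

\begin{proof}
\textbf{1.~}Put $D:=\partial_t+b\cdot\nabla$. Both barriers will be built from
$$
\sigma(t,x):=\bigl(1+|\pi(x)-\gamma_t|^2\bigr)^{\frac12},\qquad \pi(x):=(1-\chi(x))x .
$$
This function does not depend on $x$ in $B_1$. We claim that
\begin{equation}
\label{sigma}
\sigma\approx1+|x-\gamma_t|,\qquad |\nabla\sigma|+|\nabla^2\sigma|\leq C,\qquad |D\sigma|\leq C\sigma .
\end{equation}
The first two properties hold because $|\pi(x)-x|\leq2$ and $\pi$ has bounded derivatives. Further, $|D\sigma|\leq|(b\cdot\nabla)\pi-\dot\gamma_t|$. For $|x|\geq2$ this is at most $C\sigma$ by \eqref{F1}. For $|x|\leq2$ we have $|(b\cdot\nabla)\pi|\leq C$ by \eqref{F2}, while \eqref{F1} and \eqref{F2} at a point of the unit sphere give $|\dot\gamma_t|\leq C(1+|\gamma_t|)\leq C\sigma$. This proves \eqref{sigma}.

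\smallskip

\textbf{2.~}\emph{The upper bounds.} Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $]-\infty,4]$ and $\zeta=1$ on $[5,\infty[$. For $0<\varepsilon\leq1$ set
$$
k:=\frac3\alpha>1,\qquad \rho:=\varepsilon+t+\zeta(\sigma)\in[\varepsilon,3],\qquad W:=(\rho^k\sigma)^{-d-\alpha}.
$$
By \eqref{sigma}, $|\nabla\rho|+|\nabla^2\rho|+|D\rho|\leq C$. Hence
\begin{equation}
\label{W1}
|DW|+|\nabla^2W|\leq C\rho^{-2}W .
\end{equation}
Let $r=r(t,x):=\delta\rho^k\sigma$, with a small constant $\delta>0$ independent of $\varepsilon$. Since $r\leq3^k\delta\sigma$, the values of $\sigma(t,\cdot)$ on $B(x,r)$ are within a factor $2$ of $\sigma(t,x)$. The same is true for $\rho$. Indeed, if $\sigma(t,x)\geq10$, then $\rho(t,\cdot)$ is constant on this ball, and otherwise $r\leq10\cdot3^{k-1}\delta\rho$. Consequently
\begin{equation}
\label{W2}
|W(t,x+z)+W(t,x-z)-2W(t,x)|\leq C(\rho^{-2}W)(t,x)\,(|z|^2\wedge1),\qquad|z|<r.
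\end{equation}

Put $a(t):=e^{Mt}(\varepsilon+MI(t))$, so that $a>0$ and $a'\geq M(a+\langle u\rangle)$. We show that $u\leq aW$ on $[0,1]\times\R^d$ if $M=M(d,\alpha,N)$ is large and $\varepsilon$ is small.

On the support of $f$ we have $\sigma(0,\cdot)\leq\sqrt{10}<4$, and so $(aW)(0,\cdot)\geq\varepsilon(4\varepsilon^k)^{-d-\alpha}$. This exceeds $\|f\|_\infty$ for all small $\varepsilon$. Thus, if the inequality fails, $u-aW$ has a positive maximum at a point $(t,x)$ with $t>0$. At this point
\begin{align*}
D(aW)&\leq Du={\rm p.v.}\int\bigl(u(t,x+z)-u(t,x)\bigr)\nu(z)\,dz\\
&(\text{for $|z|<r$ the increments of $u$ are at most those of $aW$; use \eqref{W2}})\\
&\leq C\rho^{-2}aW+c_0r^{-d-\alpha}\langle u\rangle-c_1r^{-\alpha}u .
\end{align*}
Here $u>aW$ and $r^{-d-\alpha}=\delta^{-d-\alpha}W$. Using \eqref{W1} and dividing by $W$, we get
$$
a'\leq\bigl(C\rho^{-2}-c_1r^{-\alpha}\bigr)a+C\langle u\rangle .
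$$
The bracket is bounded above by a constant. This is clear if $\rho\geq1$. If $\rho<1$, then $\sigma<5$, and so $r^{-\alpha}\geq(5\delta)^{-\alpha}\rho^{-3}$. Hence $a'\leq C(a+\langle u\rangle)$, which is impossible once $M>C$.

Letting $\varepsilon\downarrow0$, we obtain $u\leq CI(t)\sigma^{-d-\alpha}$ wherever $t+\zeta(\sigma)\geq1$. Since $|x-\gamma_t|\geq7$ implies $\sigma\geq5$, this gives \eqref{A1} and the upper bound in \eqref{A2}.

\smallskip

\textbf{3.~}\emph{The lower bound.} Put $\Phi:=\sigma^{-d-\alpha}$. By \eqref{sigma},
$$
(D+A)\Phi\leq C\Phi,\qquad\langle\Phi^2\rangle\leq C,\qquad\nu(x-z)\geq c_2\Phi(t,x)\Phi(t,z).
$$
For the first inequality use Taylor's formula for the jumps of size at most $1$, and $\Phi\geq0$ for the others. The third one follows from $|x-z|\leq C\sigma(t,x)\sigma(t,z)$.

Now let $a\geq0$ be the solution of
$$
a'+Ma=c_2\langle u\Phi\rangle,\qquad a(0)=0 .
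$$
Suppose that $u-a\Phi$ has a negative minimum $-\eta$ at $(t,x)$. Then $t>0$, and $w:=u-a\Phi+\eta\geq0$ vanishes at $(t,x)$. At this point
\begin{align*}
-(a'+Ca)\Phi\leq(D+A)w&\leq-\int w(t,z)\nu(x-z)\,dz\\
&\leq-c_2\Phi\langle w\Phi\rangle<-c_2\Phi\bigl(\langle u\Phi\rangle-Ca\bigr).
\end{align*}
This says that $(C+c_2C-M)a>0$, which is false for $M$ large. So $u\geq a\Phi$, and
$$
u(1,x)\geq c_2e^{-M}\Phi(1,x)\int_0^1\langle u(t)\Phi(t)\rangle\,dt .
$$
Finally, for $R\geq7$, \eqref{A1} gives
$$
\int_0^1\langle u\Phi\rangle\,dt\geq cR^{-d-\alpha}\int_0^1\!\!\int_{B(\gamma_t,R)}u\,dx\,dt\geq cR^{-d-\alpha}(1-CR^{-\alpha})I(1).
$$
It remains to fix $R$ with $CR^{-\alpha}\leq\frac12$.
\end{proof}

\section{Heat kernel of $\Lambda\supset(-\Delta)^{\frac\alpha2}+b\cdot\nabla$, $0<\alpha<2$}

\textbf{1.~}We write $b\in\mathbf H_K$ if $b$ is locally Lipschitz on $\R^d\setminus\{0\}$ and
$$
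|b(x)|+|x||\nabla b(x)|\leq K|x|^{1-\alpha}\quad\text{a.e.}
$$
We set $b(0):=0$. The constant $K$ is arbitrary. The class $\mathbf H_K$ is invariant under the scaling $b\mapsto R^{\alpha-1}b(R\,\cdot)$, which corresponds to $X_t\mapsto R^{-1}X_{R^\alpha t}$. Put
$$
\mathcal D:=\{f\in C_c^\infty(\R^d)\mid f\text{ is constant in a neighbourhood of }0\}.
$$
This algebra is dense in $C_\infty$, and $\Lambda=A+b\cdot\nabla$ maps it into $C_\infty$. A probability measure on the space of c\`adl\`ag paths $X:[0,\infty[\,\to\R^d$ \emph{solves the martingale problem from $x$} if $X_0=x$ a.s.\ and $f(X_t)+\int_0^t\Lambda f(X_s)ds$ is a martingale for every $f\in\mathcal D$.

\begin{theorem}
\label{thm_wp}
Let $d\geq1$, $0<\alpha<2$, $b\in\mathbf H_K$.

{\rm(\textit{i})} For every $x\in\R^d$ the martingale problem from $x$ has a unique solution $\PP_x$. Under $\PP_x$ the set $\{t\mid X_t=0\}$ a.s.\ has Lebesgue measure zero.

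{\rm(\textit{ii})} $e^{-t\Lambda}f(x):=\E_xf(X_t)$ is a Feller semigroup. It is the only one whose generator extends $-\Lambda\upharpoonright\mathcal D$.

{\rm(\textit{iii})} If $b_n$ are regular and $b_n\to b$ locally uniformly on $\R^d\setminus\{0\}$, then $e^{-t\Lambda(b_n)}\to e^{-t\Lambda}$ strongly in $C_\infty$, locally uniformly in $t\geq0$.
\end{theorem}

\begin{remark}
In the range treated in \cite{KSS} this is the semigroup constructed there. The latter is a limit of $e^{-t(\Lambda(b_\varepsilon)+U_\varepsilon)}$ with $b_\varepsilon=\kappa(|x|^2+\varepsilon)^{-\frac\alpha2}x$ and $U_\varepsilon\geq0$. By (\textit{iii}) it is dominated by $e^{-t\Lambda}$. It is also conservative \cite[Sect.\,6]{KSS}, so the two semigroups coincide.
\end{remark}

\textbf{2.~}Let $t\mapsto\theta_ty$ be the solution of $\dot y=b(y)$ which starts at $y$ and is stopped if it reaches the origin. Since $|b(y)|\leq K|y|^{1-\alpha}$,
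\begin{equation}
\label{flow}
\bigl||\theta_ty|^\alpha-|y|^\alpha\bigr|\leq\alpha Kt .
\end{equation}
Below, estimates on densities hold for all $t>0$, all $x$ and a.e.\ $y$. After a change on a null set they hold for all $y\neq0$.

\begin{theorem}
\label{thm_fact}
Let $d\geq1$, $0<\alpha<2$, $b\in\mathbf H_K$. Then $\PP_x(X_t\in dy)$ has a density $e^{-t\Lambda}(x,y)$, and
$$
e^{-t\Lambda}(x,y)\approx e^{-tA}(x,\theta_ty)\,\varphi_t(y),\qquad\varphi_t(y):=\langle e^{-t\Lambda}(\cdot,y)\rangle .
$$
Moreover, $\varphi_t(y)\approx1$ for $|y|\geq\frac12t^{\frac1\alpha}$. The constants depend only on $d$, $\alpha$, $K$.
\end{theorem}

The next theorem is our main result.

\begin{theorem}
\label{thm_hom}
Let $d\geq1$, $0<\alpha<2$ and $b(x)=|x|^{1-\alpha}\mathsf b(x/|x|)$, where $\mathsf b$ is any Lipschitz map from the unit sphere to $\R^d$. Then there is $\beta\in\,]0,d+\alpha[$ such that
$$
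e^{-t\Lambda}(x,y)\approx e^{-tA}(x,\theta_ty)\,\bigl(t^{-\frac1\alpha}|y|\wedge1\bigr)^{-d+\beta},
$$
and
\begin{equation}
\label{beta_range}
\min_{|x|=1}x\cdot b(x)\leq\Psi(\beta)\leq\max_{|x|=1}x\cdot b(x).
\end{equation}
In particular, for the Hardy drift \eqref{hardy} the bound \eqref{main} holds for every $\kappa\in\R$, with $\beta$ given by \eqref{Psi}.
\end{theorem}

By \eqref{beta_range}, adding to the Hardy drift a tangential field of the same homogeneity does not change $\beta$.

\begin{remark}
If $\alpha\geq1$, then $|\theta_ty-y|\leq Ct^{\frac1\alpha}$. For $|y|^\alpha\leq2\alpha Kt$ this follows from \eqref{flow}. Otherwise $|\theta_sy|^\alpha\geq\alpha Kt$ for $s\leq t$, and the speed of the trajectory is at most $Ct^{\frac1\alpha-1}$. Thus $e^{-tA}(x,\theta_ty)\approx e^{-tA}(x,y)$. If $\alpha<1$, this fails for the Hardy drift with $\kappa\neq0$, because $|\theta_1y-y|\sim|\kappa||y|^{1-\alpha}$ as $|y|\to\infty$.
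\end{remark}

\textbf{3.~}We record three consequences.

\begin{corollary}
\label{cor_loc}
If $b,\tilde b\in\mathbf H_K$ coincide in $B_1$, then their weights satisfy $\varphi_t\approx\tilde\varphi_t$ for $0<t\leq1$. In particular, \eqref{main} holds for $0<t\leq1$ for every $b\in\mathbf H_K$ equal to $\kappa|x|^{-\alpha}x$ in $B_1$, with $\theta_t$ the flow of $b$.
\end{corollary}

\begin{corollary}
\label{cor_Lr}
In the setting of Theorem \ref{thm_hom}, let $1<r<\infty$. Then $e^{-t\Lambda}$, $t>0$, is bounded in $L^r$ if and only if $r>\frac d\beta$. In that case it is a bounded $C_0$ semigroup in $L^r$.
\end{corollary}

As usual, the definition of a weak solution of \eqref{sde} includes the condition $\int_0^t|b(X_s)|ds<\infty$ a.s.

\begin{corollary}
\label{cor_sde}
For $b\in\mathbf H_K$, weak solutions of \eqref{sde} are unique in law. If $\alpha\leq1$, they exist for every $x$. If $1<\alpha<2$ and $b$ is the Hardy drift \eqref{hardy}, they exist for every $x$ if and only if
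$$
\kappa<\Psi(\alpha-1)=2^{\alpha-1}\frac{\Gamma(\frac{\alpha-1}{2})\Gamma(\frac{d+1}{2})}{\sqrt\pi\,\Gamma(\frac{d+1-\alpha}{2})}.
$$
\end{corollary}

\section{Proof of Theorem \ref{thm_wp}}

Unless stated otherwise, the constants in this section and the next one depend only on $d$, $\alpha$, $K$. By scaling,
\begin{equation}
\label{cutoff}
|\Lambda\chi_r(x)|\leq Cr^{-\alpha}(1+|x|/r)^{-d-\alpha},\qquad\Lambda\chi_r(0)=cr^{-\alpha}.
\end{equation}

\noindent\textbf{1.~Properties of an arbitrary solution.} Let $\PP$ solve the martingale problem from $x$, and fix $\lambda>0$. For $F\in\mathcal D+\R$ and stopping times $S\leq S'$ we have Dynkin's formula
\begin{equation}
\label{dynkin}
\E\bigl[e^{-\lambda S}F(X_S)-e^{-\lambda S'}F(X_{S'})\bigr]=\E\int_S^{S'}e^{-\lambda t}(\lambda+\Lambda)F(X_t)\,dt .
\end{equation}
It also holds with $\lambda=0$ if $\E S'<\infty$. Define a finite measure $\mu$ by
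$$
\mu(g):=\E\int_0^\infty e^{-\lambda t}g(X_t)\,dt .
$$
By \eqref{dynkin}, $\mu\bigl(r^\alpha(\lambda+\Lambda)\chi_r\bigr)=r^\alpha\chi_r(x)\to0$ as $r\downarrow0$. By \eqref{cutoff}, $r^\alpha(\lambda+\Lambda)\chi_r\to c\mathbf 1_{\{0\}}$ boundedly. Therefore
\begin{equation}
\label{notime}
\mu(\{0\})=0 .
\end{equation}

Let $T:=\inf\{t\geq0\mid X_t=0\text{ or }X_{t-}=0\}$. We need three facts from the general theory of martingale problems.

(a) $X$ is quasi-left continuous \cite[Theorem 4.3.12]{EK}. Applied to the entrance times of the balls $B(0,1/n)$, this gives $X_T=0$ a.s.\ on $\{T<\infty\}$.

(b) If $S$ is a stopping time, then a.s.\ on $\{S<\infty\}$ the conditional law of $X_{S+\cdot}$ given the past solves the martingale problem from $X_S$. This follows from optional stopping and the separability of the graph of $\Lambda\upharpoonright\mathcal D$ in $C_\infty\times C_\infty$.

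(c) Up to time $T$, the process $X$ has the law of the unique strong solution of \eqref{sde} in $\R^d\setminus\{0\}$. Indeed, for $f\in C_c^\infty$ the functions $f_\delta:=f+\chi_\delta\cdot(f(0)-f)\in\mathcal D$ tend to $f$ uniformly as $\delta\downarrow0$, and $\Lambda f_\delta\to\Lambda f$ uniformly outside any $B_r$. So $X$, stopped at its first contact with $B_r$, solves the stopped martingale problem on $C_c^\infty$ for the globally Lipschitz drift $(1-\chi_{r/2})b$. That problem is well posed, by \cite{Ku} and \cite[Theorem 4.6.1]{EK}. Now let $r\downarrow0$.

By (c), for bounded Borel $g$ the function
$$
Gg(x):=\E\int_0^Te^{-\lambda t}g(X_t)\,dt,\qquad Gg(0)=0,
$$
does not depend on the choice of $\PP$.

\medskip

\noindent\textbf{2.~Behaviour of $G$ at the origin.} In this step $X$ is the strong solution of \eqref{sde} started at $x\neq0$ and stopped at $T$, with $X_T=0$, and $G$ is defined through it. This is a strong Markov process, and \eqref{dynkin} holds for $S'\leq T$. Put
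$$
J_r(w):=\int_{|z|>r}|w(z)|\nu(z)\,dz .
$$

\begin{lemma}
\label{lem_sup}
Let $g$ be bounded and $w=Gg$. Then, with $C$ independent of $\lambda$,
$$
\sup_{B_{2r}}|w|\leq Cr^\alpha\bigl(\|g\|_\infty+J_r(w)\bigr),\qquad r>0 .
$$
\end{lemma}

\begin{proof}
Put $M(a):=\sup_{B_a}|w|<\infty$ and $Q:=\|g\|_\infty+\langle|w|(1+|\cdot|)^{-d-\alpha}\rangle$. Let
$$
2\leq a<a+2h\leq3,\qquad0\neq x\in B_a,\qquad l:=(\varepsilon h^2)^{\frac1\alpha}\leq h,
$$
where $\varepsilon\in\,]0,1]$ will be chosen below. Let $\xi$ be the time of the first jump of $Z$ of size greater than $l$, so that $\E\xi=l^\alpha/c_1$. Let $\tau$ be the exit time of $X$ from $B_{a+h}$, and $S:=\xi\wedge\tau\wedge T$. By the strong Markov property,
$$
|w(x)|\leq\|g\|_\infty\E\xi+\E|w(X_S)| .
$$

On $\{S=T\}$ we have $w(X_S)=0$.

On $\{S=\xi<T\}$ we have $X_S=X_{\xi-}+\Delta Z_\xi$ with $|X_{\xi-}|\leq3$. The jump $\Delta Z_\xi$ is independent of the path before $\xi$, and its density is
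$$
c_1^{-1}l^\alpha\nu(z)\mathbf 1_{|z|>l}\leq Cl^{-d}(1+|z|)^{-d-\alpha}.
$$
So this event contributes at most $Cl^{-d}Q$.

On the remaining event, $a+h\leq|X_S|\leq a+2h$. Choose $0\leq F\in\mathcal D+\R$ with $F=0$ on $B_a$, $F(z)=1$ for $|z|\geq a+h$, and $|\Lambda F|\leq Ch^{-2}$. The probability of the event is at most $\E F(X_S)\leq Ch^{-2}\E\xi\leq C\varepsilon$. Fix $\varepsilon$ so that this does not exceed $2^{-1-\frac{2d}{\alpha}}$.

We have shown that
$$
M(a)\leq2^{-1-\frac{2d}{\alpha}}M(a+2h)+Ch^{-\frac{2d}{\alpha}}Q .
$$
Iteration along $a_j=3-2^{-j}$, $j\geq0$, gives $M(2)\leq CQ$. Next, for $0<r<1$,
$$
Q\leq\|g\|_\infty+c_0^{-1}J_r(w)+Cr^dM(2).
$$
For a sufficiently small $r=r(d,\alpha,K)$ the last term can be absorbed, which proves the lemma for this $r$. Since $\mathbf H_K$ is scale invariant and no constant depends on $\lambda$, the lemma follows for all $r$.
\end{proof}

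\begin{lemma}
\label{lem_ratio}
For every bounded Borel $g$ the limit $\ell(g):=\lim_{x\to0}Gg(x)/G1(x)$ exists.
\end{lemma}

\begin{proof}
Dynkin's formula for $\chi_{|x|/2}$ shows that the event $\{T\leq t\}$ has probability at most $Ct|x|^{-\alpha}$. Hence $G1(x)\geq c(\lambda)|x|^\alpha$ on $B_1$, and so
\begin{equation}
\label{access}
J_r(G1)\to\infty\quad\text{as }r\downarrow0 .
\end{equation}

Let $0<|x|\leq\frac r2$, and let $\tau$ be the minimum of $T$ and the exit time from $B_r$. Put
$$
e_r(x):=\E\int_0^\tau e^{-\lambda t}dt>0,\qquad\omega(dz):=\E\bigl[e^{-\lambda\tau};\,\tau<T,\ X_\tau\in dz\bigr].
$$
The measure $\omega$ is carried by $\{|z|\geq r\}$. By \eqref{dynkin} with $F=1-\chi_{r/2}$, its mass is at most $Cr^{-\alpha}e_r(x)$. By the compensation formula for the jumps of $Z$, on $\{|z|>r\}$ it has the density $\E\int_0^\tau e^{-\lambda t}\nu(z-X_t)dt$. This density is at least $c\,e_r(x)\nu(z)$ for $|z|>r$, and at most $Ce_r(x)\nu(z)$ for $|z|>2r$.

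Suppose that $h$ is bounded, and that $w=Gh$ satisfies $w\geq\varepsilon G1$ on $B_\delta$ for some $\varepsilon,\delta>0$. We have
$$
w(x)=\E\int_0^\tau e^{-\lambda t}h(X_t)\,dt+\int w\,d\omega .
$$
To estimate this from above, apply Lemma \ref{lem_sup} on $\{r\leq|z|\leq2r\}$. To estimate it from below, write $w=|w|-2w^-$ and note that $w^-=0$ on $B_\delta$. For $2r<\delta$ we obtain
$$
cJ_r(w)-CJ_\delta(w)-\|h\|_\infty\leq\frac{w(x)}{e_r(x)}\leq C\bigl(J_r(w)+\|h\|_\infty\bigr).
$$
By \eqref{access}, $J_r(w)\to\infty$ as $r\downarrow0$. So there is $C_0=C_0(d,\alpha,K)$ such that, for all sufficiently small $r$ (depending on $w$),
\begin{equation}
\label{bhp}
C_0^{-1}e_r(x)J_r(w)\leq w(x)\leq C_0\,e_r(x)J_r(w),\qquad0<|x|\leq\tfrac r2 .
\end{equation}

Let $\ell_-\leq\ell_+$ be the lower and the upper limit at $0$ of the bounded function $Gg/G1$, and let $\varepsilon>0$. Then \eqref{bhp} applies both to $G1$ and to $w=G(g-\ell_-+2\varepsilon)$. Hence on small punctured balls the supremum of $w/G1$ is at most $C_0^4$ times its infimum. This gives $\ell_+-\ell_-+2\varepsilon\leq2\varepsilon C_0^4$. Letting $\varepsilon\downarrow0$, we find $\ell_+=\ell_-$.
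\end{proof}

\noindent\textbf{3.~Uniqueness.} We return to an arbitrary solution $\PP$ from $x\in\R^d$. Let $g$ be bounded, $g_0:=g-\ell(g)$ and $v:=Gg_0$, so that $v/G1\to0$ at the origin. We claim that
\begin{equation}
\label{resolvent}
\mu(g_0)=v(x),\qquad\text{i.e.}\qquad\mu(g)=v(x)+\lambda^{-1}\ell(g).
\end{equation}
Fix $r>0$. Put $T_0:=T$ and, for $j\geq1$,
\begin{align*}
S_j&:=\inf\{t>T_{j-1}\mid|X_t|>r\},\\
T_j&:=\inf\{t>S_j\mid X_t=0\text{ or }X_{t-}=0\}.
\end{align*}
The paths are c\`adl\`ag, so $S_j\to\infty$. Define a measure $\eta_r$ by
$$
\eta_r(F):=\sum_{j\geq1}\E\bigl[e^{-\lambda S_j}F(X_{S_j})\bigr].
$$
By (b) and (c), for bounded $h$ the intervals $[S_j,T_j[$ together contribute $\eta_r(Gh)$ to $\mu(h)$. In particular, $\eta_r(G1)\leq\lambda^{-1}$. On the intervals $[T_{j-1},S_j[$ the process stays in $B_r$. Therefore
$$
|\mu(g_0)-v(x)|\leq\eta_r(|v|)+\|g_0\|_\infty\mu(B_r).
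$$
By (a) and (b), $X_{T_{j-1}}=0$ whenever $T_{j-1}<\infty$. Summing \eqref{dynkin} with $F=1-\chi_\delta$ over the intervals $[T_{j-1},S_j]$, we get $\eta_r(1-\chi_\delta)\leq C\delta^{-\alpha}\mu(B_r)$. Consequently
$$
|\mu(g_0)-v(x)|\leq\frac1\lambda\sup_{0<|z|\leq2\delta}\frac{|v(z)|}{G1(z)}+\bigl(C\delta^{-\alpha}\|v\|_\infty+\|g_0\|_\infty\bigr)\mu(B_r).
$$
Let $r\downarrow0$, using \eqref{notime}, and then $\delta\downarrow0$. This proves \eqref{resolvent}.

The right-hand side of \eqref{resolvent} does not depend on $\PP$, and $\lambda>0$ is arbitrary. So all solutions from $x$ have the same one-dimensional distributions. By conditioning on $X_0$, the same holds for any initial law. Uniqueness and the Markov property now follow from \cite[Theorem 4.4.2]{EK}.

\medskip

\noindent\textbf{4.~Existence and convergence.} Let $b_n$ be as in (\textit{iii}). An example of such a sequence is
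\begin{equation}
\label{bn}
b_n:=\text{a mollification of }(1-\chi_{1/n})b\text{ with radius }\tfrac1{2n},\qquad n\geq4 .
\end{equation}
Put $\Lambda_n:=\Lambda(b_n)$. For $f\in\mathcal D$ the gradient $\nabla f$ has compact support in $\R^d\setminus\{0\}$, so $\Lambda_nf\to\Lambda f$ uniformly.

Let $x_n\to x$, and let $\PP^n$ be the law of the solution of \eqref{sde} with drift $b_n$ started at $x_n$. For $R\geq\sup_n|x_n|$, Dynkin's formula gives
$$
\limsup_n\PP^n\bigl(\sup_{s\leq t}|X_s|>2R\bigr)\leq t\lim_n\|\Lambda_n\chi_R\|_\infty\leq CtR^{-\alpha}.
$$
Since $\mathcal D$ is a dense subalgebra of $C_\infty$, the sequence $\PP^n$ is tight \cite[Theorems 3.9.1, 3.9.4]{EK}. Its limit points solve the martingale problem from $x$ \cite[Lemma 4.5.1]{EK}. Together with step 3 and \eqref{notime}, this proves (\textit{i}) and shows that $\PP^n\to\PP_x$ weakly.

By (a), $\PP_x$ has no fixed times of discontinuity. So $e^{-t_n\Lambda_n}f(x_n)\to e^{-t\Lambda}f(x)$ whenever $f\in C_\infty$ and $(t_n,x_n)\to(t,x)$. It follows that $e^{-t\Lambda}f(x)$ is continuous, and that the convergence is locally uniform in $(t,x)$. If $f$ is supported in $B_R$ and $|x|\geq2R$, then
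$$
|e^{-t\Lambda_n}f(x)|\leq\|f\|_\infty e^{-t\Lambda_n}\chi_R(x)\leq t\|f\|_\infty\|\Lambda_n\chi_R\|_\infty,
$$
and likewise for $\Lambda$. As $R$ may be taken arbitrarily large, $e^{-t\Lambda}$ preserves $C_\infty$ and (\textit{iii}) holds.

For $f\in\mathcal D$ we have $e^{-t\Lambda}f-f=-\int_0^te^{-s\Lambda}\Lambda f\,ds$. Hence the semigroup is strongly continuous and its generator extends $-\Lambda\upharpoonright\mathcal D$. Conversely, a Feller semigroup with this property is conservative, by \eqref{cutoff} with $r\to\infty$, and its process solves the martingale problem. This proves (\textit{ii}). \hfill\qed

\section{Proof of Theorem \ref{thm_fact}}
\label{sect_fact}

Define measures $m_t$ by $m_t(f):=\langle e^{-t\Lambda}f\rangle$, $f\geq0$.

\smallskip

\noindent\textbf{1.~}Put $L:=(10^\alpha+\alpha K)^{\frac1\alpha}$. By \eqref{flow}, if $|y|\geq L$, then $|\theta_sy|\geq10$ for $0\leq s\leq1$. On $\{|x|\geq1\}$ the field $b$ agrees with $(1-\chi_{1/2})b$, which has Lipschitz constant at most $C$. It follows that
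\begin{equation}
\label{flow2}
|\theta_1y-\theta_1y'|\leq C\quad\text{if }|y-y'|\leq1 .
\end{equation}
Indeed, use Gronwall's lemma if $|y|,|y'|\geq L$, and \eqref{flow} otherwise.

Let $b_n$ be given by \eqref{bn}. These fields are regular, belong to $\mathbf H_{CK}$, and satisfy $|b_n-b|\leq C$ on $\{|x|\geq1\}$. Fix $y\in\R^d$ and put
$$
\gamma_s:=\theta_sy\quad\text{if }|y|\geq L,\qquad\gamma_s:=y\quad\text{if }|y|<L .
$$
In both cases $|\gamma_1-\theta_1y|\leq C$, and $b_n$ satisfies \eqref{F1}, \eqref{F2} with $N=N(d,\alpha,K)$.

Let $0\leq f\in C_c^\infty(B(y,1))$, and let $u_n$, $I_n$ be the functions of Theorem A for $b_n$. Taking $x=\gamma_1$ in \eqref{A2}, we see that $I_n(1)\leq C\|f\|_\infty$. By \eqref{A1} and $u_n\leq\|f\|_\infty$,
$$
u_n(s,x)\leq C\|f\|_\infty(1+|x-\gamma_s|)^{-d-\alpha},\qquad0\leq s\leq1 .
$$
Theorem \ref{thm_wp}(\textit{iii}) and dominated convergence now give $I_n(1)\to\int_0^1m_s(f)ds<\infty$. We pass to the limit in \eqref{A2}, and also integrate the result in $x$. This yields
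\begin{equation}
\label{step1}
e^{-\Lambda}f(x)\approx e^{-A}(x,\theta_1y)\,m_1(f),\qquad m_1(f)\approx\int_0^1m_s(f)\,ds .
\end{equation}

\noindent\textbf{2.~}Suppose that $|y|\geq L$. Let $\psi:=\chi_R-\chi$ with $R>|y|+1$, so that $\psi=1$ on the support of $f$. Since $b_n\in\mathbf H_{CK}$, we have $|A\psi-{\rm div}(b_n\psi)|\leq C$ uniformly in $n$ and $R$. Testing the equation for $u_n$ with $\psi$ and letting $R\to\infty$, we get
$$
\bigl|\langle(1-\chi)u_n(s)\rangle-\langle f\rangle\bigr|\leq CI_n(s),\qquad0\leq s\leq1 .
$$
Also $\langle\chi u_n(s)\rangle\leq CI_n(s)$ by \eqref{A1}, because $|\gamma_s|\geq10$. Thus $|I_n'-\langle f\rangle|\leq CI_n$, with $I_n(0)=0$. Integrating these two differential inequalities gives $I_n(1)\approx\langle f\rangle$. Hence
\begin{equation}
\label{step2}
m_1(f)\approx\langle f\rangle\quad\text{if }|y|\geq L .
\end{equation}

\noindent\textbf{3.~}We apply \eqref{flow2}, a partition of unity and scaling to \eqref{step1} and \eqref{step2}. We find that the measures $m_t$ are locally finite and that, for all $t>0$ and $x\in\R^d$,
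\begin{gather}
\PP_x(X_t\in dy)\approx e^{-tA}(x,\theta_ty)\,m_t(dy),\label{m1}\\
m_t\approx\frac1t\int_0^tm_s\,ds,\label{m2}\\
m_t(dy)\approx dy\quad\text{on }\{|y|>Lt^{\frac1\alpha}\}.\label{m3}
\end{gather}
For a bounded Borel set $E$ put $F(t):=\int_0^tm_s(E)ds$. By \eqref{m2} there are constants $0<p_1<p_2$, independent of $E$, such that $p_1F\leq tF'\leq p_2F$ a.e. So $t^{-p_1}F$ is non-decreasing and $t^{-p_2}F$ is non-increasing. Using \eqref{m2} once more, we obtain
\begin{equation}
\label{m4}
c\,(t/s)^{p_1-1}m_s\leq m_t\leq C(t/s)^{p_2-1}m_s,\qquad0<s\leq t .
\end{equation}

By \eqref{m3} and \eqref{m4} with $s$ arbitrarily small, $m_t$ is absolutely continuous on $\R^d\setminus\{0\}$. By \eqref{m2} and Theorem \ref{thm_wp}(\textit{i}), $m_t(\{0\})=0$. Thus $m_t(dy)=\varphi_t(y)dy$, and \eqref{m1} is the required factorization. Taking $s=(4L)^{-\alpha}t$ in \eqref{m4} and using \eqref{m3} at time $s$, we get $\varphi_t\approx1$ on $\{|y|\geq\frac12t^{\frac1\alpha}\}$. \hfill\qed

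\medskip

In the same way, \eqref{m3} and \eqref{m4}, applied on each dyadic annulus with $t=1$ and $s\approx|y|^\alpha$, give
\begin{equation}
\label{philow}
\varphi_1(y)\geq c|y|^{\alpha(1-p_1)},\qquad|y|\leq1 .
\end{equation}

\section{Proof of Theorem \ref{thm_hom}}

Now $b$ belongs to some $\mathbf H_K$ and is invariant under scaling. By uniqueness, $\varphi_t(y)=\varphi(t^{-\frac1\alpha}y)$ with $\varphi:=\varphi_1$, and under $\PP_0$ the variables $X_t$ and $t^{\frac1\alpha}X_1$ have the same law.

\smallskip

\noindent\textbf{1.~The weight is comparable to a power.} For $0<s<1$, the semigroup property and Theorem \ref{thm_fact} give
$$
\varphi(y)=\int\varphi_{1-s}(z)e^{-s\Lambda}(z,y)\,dz\approx\varphi_s(y)\int\varphi_{1-s}(z)e^{-sA}(z,\theta_sy)\,dz .
$$
If $|y|\leq s^{\frac1\alpha}$, then $|\theta_sy|\leq Cs^{\frac1\alpha}$ by \eqref{flow}, and so $e^{-sA}(z,\theta_sy)\approx e^{-sA}(z,0)$. Take $s=2^{-j\alpha}$, $j\geq1$, and put $H_j:=\int\varphi_{1-s}(z)e^{-sA}(z,0)dz$. Then, with constants independent of $j$,
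\begin{equation}
\label{mult}
\varphi(2^{-j}y)\approx H_j\,\varphi(y)\quad\text{for a.e.\ }y\in B_1 .
\end{equation}
Since $0<\varphi<\infty$ a.e., it follows that $0<H_j<\infty$ and $H_{i+j}\approx H_iH_j$. So, for a suitable $C$, the sequence $\log H_j+C$ is subadditive and $\log H_j-C$ is superadditive. By Fekete's lemma the limit $a:=\lim_jj^{-1}\log H_j$ exists, and
$$
\log H_j-C\leq ja\leq\log H_j+C .
$$
Define $\beta$ by $e^a=2^{d-\beta}$. Since $\varphi\approx1$ on $\{|y|\geq\frac12\}$, \eqref{mult} gives
$$
\varphi(y)\approx(|y|\wedge1)^{-d+\beta}.
$$
Local integrability of $\varphi$ forces $\beta>0$, and \eqref{philow} forces $\beta\leq d+\alpha(1-p_1)<d+\alpha$. This proves the two-sided bound.

\medskip

\noindent\textbf{2.~The value of $\beta$.} By step 1 and \eqref{flow}, the density of $X_1$ under $\PP_0$ is comparable to $(1+|y|)^{-d-\alpha}(|y|\wedge1)^{-d+\beta}$. Thus
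\begin{equation}
\label{moments}
\E_0|X_1|^p<\infty\quad\text{if and only if}\quad-\beta<p<\alpha .
\end{equation}
Put $\varkappa(x):=|x|^{\alpha-2}x\cdot b(x)$. This function is homogeneous of degree $0$. Let $\alpha-\beta<q<\alpha$, $q\neq0$; then $q>-d$. By Appendix \ref{app}, the functions $f_n:=(\chi_n-\chi_{1/n})|x|^q\in\mathcal D$ satisfy, for $x\neq0$,
\begin{equation}
\label{fn}
|\Lambda f_n(x)|\leq C_q|x|^{q-\alpha},\qquad\Lambda f_n(x)\to q\bigl(\varkappa(x)-\Psi(\alpha-q)\bigr)|x|^{q-\alpha}.
\end{equation}
By \eqref{moments}, \eqref{fn} and dominated convergence we may pass to the limit in
$$
\E_0f_n(X_2)-\E_0f_n(X_1)=-\int_1^2\E_0\Lambda f_n(X_t)\,dt .
$$
We then use self-similarity and $\int_1^2t^{\frac q\alpha-1}dt=\frac\alpha q(2^{\frac q\alpha}-1)$, and cancel $2^{\frac q\alpha}-1$. The result is
$$
\E_0|X_1|^q=\alpha\,\E_0\Bigl[\bigl(\Psi(\alpha-q)-\varkappa(X_1)\bigr)|X_1|^{q-\alpha}\Bigr].
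$$
Let $q\downarrow\alpha-\beta$. By \eqref{moments} the left-hand side stays bounded, whereas $\E_0|X_1|^{q-\alpha}\to\infty$. If $\Psi(\beta)$ were larger than $\max\varkappa$ or smaller than $\min\varkappa$, the right-hand side would tend to $\pm\infty$. This proves \eqref{beta_range}. For the Hardy drift $\varkappa\equiv\kappa$, so $\Psi(\beta)=\kappa$. \hfill\qed

\begin{remark}
For the Hardy drift with $\kappa>\kappa_\star$ the process reaches the origin with positive probability. Indeed, $q:=\alpha-\beta$ is then positive and $\Lambda|x|^q=0$ for $x\neq0$. Since $f_n\leq|x|^q$, with equality on $\{\frac2n<|x|<n\}$, we have $\Lambda f_n\geq0$ on this annulus. Dynkin's formula gives $\E_x[|X_t|^q;\,t<T]\leq|x|^q$. On the other hand, $\E_x|X_t|^q\to\infty$ as $t\to\infty$ by \eqref{main}. So $\PP_x(T<\infty)>0$.
\end{remark}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor_loc}]
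By \eqref{m4} it is enough to consider $t\leq t_0$, for a small $t_0=t_0(d,\alpha,K)\leq14^{-\alpha}$. By Theorem \ref{thm_fact} it is enough to consider $|y|<t^{\frac1\alpha}$. Let $0\leq f\in C_c^\infty(B(0,t^{\frac1\alpha}))$. Let $u$, $I$ and $\tilde u$, $\tilde I$ correspond to the approximations \eqref{bn} of $b$ and $\tilde b$, which coincide in $B_{1/2}$. Theorem A, rescaled and with $\gamma\equiv0$, gives
$$
u(t,0)\approx t^{-1-\frac d\alpha}I(t),\qquad\tilde u(t,0)\approx t^{-1-\frac d\alpha}\tilde I(t),
$$
and $u(s,x)\leq CI(t)$ for $|x|\geq\frac12$, $s\leq t$. The difference $u-\tilde u$ vanishes initially and solves the same equation as $u$ in $B(0,\frac12)$. By the maximum principle, $u-\tilde u\leq CI(t)$ on $[0,t]\times\R^d$. Hence
$$
I(t)\leq C\tilde I(t)+Ct^{1+\frac d\alpha}I(t),
$$
and the last term is absorbed if $t_0$ is small. Letting $n\to\infty$ as in Section \ref{sect_fact} and using \eqref{m2}, we get $m_t(f)\leq C\tilde m_t(f)$. The opposite inequality follows by symmetry.
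\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_Lr}]
By scaling, the norm of $e^{-t\Lambda}$ in $L^r$ does not depend on $t>0$. The operator $e^{-\Lambda}\mathbf 1_{|y|>1}$ is bounded in $L^\infty$, and also in $L^1$ because $\varphi\leq C$ on $\{|y|>1\}$. So it is bounded in $L^r$. The kernel of $e^{-\Lambda}\mathbf 1_{B_1}$ is comparable to $(1+|x|)^{-d-\alpha}|y|^{-d+\beta}\mathbf 1_{B_1}(y)$. This operator is bounded in $L^r$ exactly when $|y|^{-d+\beta}\in L^{r'}(B_1)$, that is, when $r>\frac d\beta$. In that case $\|e^{-t\Lambda}f-f\|_r\leq Ct\|\Lambda f\|_r$ for $f\in\mathcal D$, and $\mathcal D$ is dense in $L^r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sde}]
By It\^o's formula the law of a weak solution solves the martingale problem. So it equals $\PP_x$.

Put $V_t:=\int_0^t|X_s|^{1-\alpha}ds$, and suppose that $V_t<\infty$ for all $t$, $\PP_x$-a.s. We show that $X$ is then a weak solution. The times $\tau_j:=\inf\{t\mid|X_t|+V_t>j\}$ tend to infinity. For $f(z)=e^{i\xi\cdot z}$ and $0<\delta<1$ put
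$$
f_\delta:=\chi_{1/\delta}\cdot\bigl(f+\chi_\delta\cdot(1-f)\bigr).
$$
The real and imaginary parts of $f_\delta$ lie in $\mathcal D$, and $f_\delta\to f$ boundedly as $\delta\downarrow0$. As in \eqref{cutoff},
$$
\bigl|\Lambda\bigl(\chi_\delta\cdot(1-f)\bigr)(z)\bigr|\leq C_\xi\,\delta^{1-\alpha}(1+|z|/\delta)^{-d-\alpha}.
$$
Hence, for $0<|z|\leq j$, we have $\Lambda f_\delta(z)\to\Lambda f(z)$ and $|\Lambda f_\delta(z)|\leq C_{\xi,j}(1+|z|^{1-\alpha})$. Stopping at $\tau_j$ and letting $\delta\downarrow0$, we find that $f(X_t)+\int_0^t\Lambda f(X_s)ds$ is a local martingale. By \cite[Theorem II.2.42]{JS}, $X$ is a semimartingale with characteristics $\bigl(-\int_0^tb(X_s)ds,\,0,\,dt\,\nu(z)dz\bigr)$ relative to an odd truncation function. Then $X_t-x+\int_0^tb(X_s)ds$ has the non-random characteristics of $Z$, so it is an isotropic $\alpha$-stable process \cite[Corollary II.4.19]{JS}.

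If $\alpha\leq1$, then $V_t$ is obviously finite. Let now $\alpha>1$, and let $b$ be the Hardy drift. If $\kappa<\Psi(\alpha-1)$, then $\beta>\alpha-1$. Splitting the integral at $|y|=s^{\frac1\alpha}$ and using \eqref{main}, we get $\E_x|X_s|^{1-\alpha}\leq Cs^{\frac1\alpha-1}$. So $\E_xV_t<\infty$.

Finally, let $\kappa\geq\Psi(\alpha-1)>0$. We argue as in \cite{KY}, now including the endpoint. If a weak solution from $0$ exists, then $V_t<\infty$ for all $t$, $\PP_0$-a.s. Apply Dynkin's formula on $[0,1\wedge\tau_j]$ to the functions $f_n$ of \eqref{fn} with $q=1$. Fatou's lemma and dominated convergence give
$$
\E_0|X_{1\wedge\tau_j}|\leq\bigl(\Psi(\alpha-1)-\kappa\bigr)\E_0V_{1\wedge\tau_j}\leq0 .
$$
Letting $j\to\infty$, we obtain $X_1=0$ a.s. This is impossible, since $X_1$ has a density.
\end{proof}

\appendix

\section{The action of $\Lambda$ on powers}
\label{app}

Let $d\geq1$, $0<\alpha<2$, $-d<q<\alpha$ and $h(x):=|x|^q$. For $x\neq0$ one has the classical formula (see e.g.\ \cite{Kw})
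$$
Ah(x)=2^\alpha\frac{\Gamma(\frac{d+q}{2})\Gamma(\frac{\alpha-q}{2})}{\Gamma(-\frac q2)\Gamma(\frac{d+q-\alpha}{2})}|x|^{q-\alpha}=-q\Psi(\alpha-q)|x|^{q-\alpha},
$$
where $1/\Gamma$ is $0$ at the poles of $\Gamma$. For $b$ as in Theorem \ref{thm_hom} it follows that
$$
\Lambda h(x)=q\bigl(\varkappa(x)-\Psi(\alpha-q)\bigr)|x|^{q-\alpha}.
$$

We now check \eqref{fn} for every $q\in\,]-d,\alpha[$. The function $\Lambda(\chi h)$ is continuous on $\R^d\setminus\{0\}$. It equals $\Lambda h+O(1)$ near the origin and is $O(|x|^{-d-\alpha})$ at infinity. So $|\Lambda(\chi h)|\leq C_q|x|^{q-\alpha}$. By homogeneity the same bound holds for $\Lambda(\chi_rh)$, uniformly in $r>0$. For fixed $x\neq0$ and large $n$,
$$
\Lambda f_n(x)-\Lambda h(x)=\int(h-f_n)(z)\nu(x-z)\,dz,
$$
and this tends to $0$ because $-d<q<\alpha$.

Finally, for a unit vector $e$, the function
$$
q\mapsto q\Psi(\alpha-q)=\frac12\int\bigl(|e+z|^q+|e-z|^q-2\bigr)\nu(z)\,dz
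$$
is strictly convex on $]-d,\alpha[$ and vanishes at $q=0$. Hence the continuous function $\Psi$ is strictly decreasing on $]0,d+\alpha[$. By \eqref{Psi}, $\Psi(\beta)\to+\infty$ as $\beta\downarrow0$. Since $\Gamma(-\frac\alpha2)<0$, we also have $\Psi(\beta)\to-\infty$ as $\beta\uparrow d+\alpha$. So \eqref{Psi} has exactly one root for every $\kappa\in\R$.

\end{document}
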